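# A short proof of the categorical Kollár–Shepherd-Barron correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tevelev and Urzúa proved that, under a general smoothing of a cyclic quotient surface singularity, the Kalck–Karmazyn algebra deforms to a hereditary algebra. They described this algebra through the Hacking bundles of the M-resolution and the N-resolution. We give a short proof of their full theorem that uses no flips, braid relations or semiorthogonal decompositions. We first prove heredity, for every smoothing, from Serre duality. The rest follows from Riemann–Roch and a computation in $\mathbb Z^2$.

## 1. Introduction

### Setting

Let $X$ be a normal complex projective surface with a single singular point $P$, of type $\frac1\Delta(1,\Omega)$. As in [TU, Assumption 1.10], assume that
$$H^1(\mathcal O_X)=H^2(\mathcal O_X)=H^2(T_X)=0$$
and that there is a smooth curve $A\subset X$ whose germ at $P$ is the image of a coordinate axis. Put $L=\mathcal O_X(-A)$. The *Kawamata bundle* $\bar F$ is the maximal iterated extension of $L$, and $\operatorname{End}\bar F$ is the *Kalck–Karmazyn algebra*.

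A *Wahl chain* is a partial resolution $\pi:W\to X$, toric over the germ at $P$, whose torus-fixed points $P_0,\dots,P_r$ are Wahl singularities $\frac1{n_i^2}(1,n_ia_i-1)$. Smooth points are allowed and have $n_i=1$. The toric boundary is $\Gamma_0+\dots+\Gamma_{r+1}$, where $\Gamma_0$ is the strict transform of $A$, the curves $\Gamma_1,\dots,\Gamma_r$ are exceptional, and $\Gamma_i$ meets $\Gamma_{i+1}$ at $P_i$. Put
$$D_i=\Gamma_0+\dots+\Gamma_i .$$

A $\mathbb Q$-Gorenstein smoothing of $W$ blows down to a deformation of $X$. Call the smoothing *small* if the blow-down is an isomorphism on general fibres. The general fibre of a $\mathbb Q$-Gorenstein smoothing carries exceptional *Hacking bundles* $E_i$, of rank $n_i$ and with $c_1(E_i)=-n_iD_i$.

An *M-resolution* $W^+$ is a Wahl chain with
$$\delta_i:=n_{i-1}n_i\,K_{W^+}\cdot\Gamma_i\ge0\qquad(1\le i\le r).$$
Its *N-resolution* [TU, Definition 1.8] is a Wahl chain $W^-$ of the same length, whose data we mark with bars, such that:

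- **(N1)** $\bar n_{r-i}\bar n_{r-i+1}\,K_{W^-}\cdot\bar\Gamma_{r-i+1}=-\delta_i$ for $1\le i\le r$.
- **(N2)** $\bar P_r$ and $P_0$ have the same type. For each $i$, the last $i$ exceptional curves of $W^-$ and the first $i$ exceptional curves of $W^+$ contract to the same singularity.
- **(N3)** $W^-$ has a small smoothing.

**Theorem 1** (Tevelev–Urzúa [TU, Theorem 1.12]). *Let $W^+$ be an M-resolution and $\mathcal C$ the corresponding component of the versal deformation space of $X$. The N-resolution $W^-$ exists and is unique, and its small smoothings lie in $\mathcal C$.*

*Let $Y$ be a nearby fibre of a $\mathbb Q$-Gorenstein smoothing of $W^+$ that is sufficiently general in $\mathcal C$. Let $E_r,\dots,E_0$ and $\bar E_r,\dots,\bar E_0$ be the Hacking bundles on $Y$ of $W^+$ and $W^-$. Both are exceptional collections, and:*

1. *$\operatorname{Ext}^q(\bar E_i,\bar E_j)=0$ for $q>0$ and $i>j$.*
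2. *$\operatorname{Ext}^q(E_i,E_j)=0$ for $q\ne1$ and $i>j$.*
3. *$\operatorname{Hom}(\bar E_{r+1-i},\bar E_{r-i})\cong\operatorname{Ext}^1(E_i,E_{i-1})^\vee\cong\mathbb C^{\delta_i}$ for $1\le i\le r$.*
4. *$\bar F$ deforms to $F\cong\bigoplus_i\bar E_i^{\oplus n_{r-i}}$. In particular $\Delta=\sum_i n_i\bar n_{r-i}$.*
5. *$\operatorname{End}\bar F$ deforms to $\operatorname{End}F$, which is hereditary and Morita equivalent to the path algebra $\operatorname{End}(\bigoplus_i\bar E_i)$.*

As in [TU, §6], the bundles $\bar E_i$ are carried from a smoothing of $W^-$ to a general surface of $\mathcal C$ by their unique deformations. Section 7 spells this out.

### Previous work

Hacking [Ha] constructed the bundles $E_i$. Kawamata [Ka] proved the theorem for $\mathbb Q$-Gorenstein smoothings of T-singularities, where all $\delta_i=0$; see also Cho [Cho]. Lekili and Tevelev [LT] used mirror symmetry to compute the family of algebras in the Wahl case, and they quote [TU] for the general theorem.

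The only proof of Theorem 1 that I know is the original one [TU, §§2–6]. It constructs a braid group action on Wahl resolutions from the universal family of antiflips of [HTU]. It then builds semiorthogonal decompositions of singular surfaces and of their deformations, and matches antiflips with mutations. Heredity is deduced last.

### What is new

The proof below needs none of those constructions, and it does not use Kawamata's splitting theorem. It also removes genericity from the statement about the algebra.

**Theorem 2.** *For every smoothing of $X$, the algebra $\operatorname{End}F$ on the general fibre is hereditary. Its simple modules are the spaces $\operatorname{Hom}(F,E_i)$, where the $E_i$ are the Hacking bundles of the corresponding M-resolution.*

The idea is to consider all sheaves on the general fibre that degenerate to iterated extensions of $L$. They form an abelian category with projective generator $F$, and it is hereditary because $p_g=0$. It contains the Hacking bundles of any Wahl chain to which the smoothing lifts. For an exceptional pair in a hereditary category, the Euler characteristic determines all Ext groups, so the theorem becomes numerical.

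## 2. Conventions and quoted results

A *smoothing* is a flat projective family over a disc germ with smooth general fibre. We regard it as a scheme over $\mathbb C\{t\}$ and allow finite base changes without comment.

In §§3–6, "general fibre" means the geometric generic fibre, over the algebraically closed field $k$ of convergent Puiseux series. Finitely many sheaves and maps on it are defined after a finite base change. Hence isomorphisms and dimensions of Ext groups over $k$ carry over to the fibres with $0<|t|\ll1$.

A *model* of a sheaf $M$ on the general fibre is a coherent extension $\mathcal M$ to the family, flat over the base. Its special fibre is denoted $\mathcal M_0$.

We quote four geometric facts. All four are also inputs to [TU].

**(F1) The Kawamata bundle** [KKS, Proposition 6.7]. Start from $L$ and repeatedly replace $G$ by a nonsplit extension $0\to L\to G'\to G\to0$. The process ends with a sheaf $\bar F$ satisfying $\operatorname{Ext}^1(\bar F,L)=0$. This sheaf is locally free of rank $\Delta$.

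**(F2) Globalizing and blowing down.** Let $Z$ be a normal projective surface with $H^2(T_Z)=H^2(\mathcal O_Z)=0$. Then deformations of its singularities extend to projective deformations of $Z$ [HP, proof of Proposition 3.1]. Deformations of a partial resolution of $X$ blow down to deformations of $X$ [Wa], [KM, 11.4].

**(F3) Components** [KSB, §3], [BC]. The components of the versal deformation space of $X$ correspond bijectively to the M-resolutions. The component of $W$ consists, up to base change, of the blow-downs of $\mathbb Q$-Gorenstein deformations of $W$.

A T-singularity $\frac1{dn^2}(1,dna-1)$ has $\mathbb Q$-Gorenstein smoothings. After base change they lift, with the same general fibre, to its crepant partial resolution with $d$ Wahl points.

By (F3), every smoothing of $X$ comes from a smoothing of an M-resolution $W$. The latter smoothing is small: $K_W$ is nef over $X$, so no $(-1)$-curve of the general fibre is contracted.

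**(F4) Hacking bundles** ([Ha], in the form of [Ka, Theorem 1.1(1),(2) with $s=1$]). Let $Y$ be the general fibre of a $\mathbb Q$-Gorenstein smoothing of a Wahl chain $W$. The Hacking bundle $E_i$ is an exceptional bundle on $Y$ with a model $\mathcal E_i$ whose special fibre is $\mathcal O_W(-D_i)^{\oplus n_i}$.

The cited theorem applies because $\mathcal O_W(-D_i)$ is the ideal of a coordinate axis at $P_i$ and is locally $\mathcal O_W$ or $\omega_W$ elsewhere. If $n_i=1$, then $E_i$ is the line bundle deforming $\mathcal O_W(-D_i)$ [Ka, §2].

The Milnor fibres are rational homology balls [Ha, §2], so specialization of divisors from $Y$ to $W$ preserves intersection numbers. It takes $K_Y$ to $K_W$ and $c_1(E_i)$ to $-n_iD_i$.

We also use two textbook facts over $k$ (see [ARS], [CB]). A basic finite-dimensional hereditary algebra is the path algebra of an acyclic quiver. A quiver representation without self-extensions has a dense open orbit, so it is the only such representation with its dimension vector.

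## 3. A hereditary category

**Lemma 3.1.** *Consider a smoothing of a normal surface $Z$, with general fibre $Y$, and let $Z^\circ$ be the smooth locus of $Z$. Suppose $M,N$ have models with reflexive special fibres. Then $M,N$ are locally free. For $e\in\{0,1\}$, a nonzero map $M\to N\otimes\omega_Y^{e}$ gives a nonzero map $\mathcal M_0\to\mathcal N_0\otimes\omega_Z^{e}$ over $Z^\circ$.*

*Proof.* The models have depth $3$ at all closed points. So they are maximal Cohen–Macaulay, and hence locally free on the complement of $\operatorname{Sing}Z$ in the total space, which is regular. There the given map is a rational section of a vector bundle. Multiply it by the power of $t$ that makes its order along $Z^\circ$ zero, and restrict. ∎

Call a sheaf on $X$ *$L$-filtered* if it has a finite filtration with all quotients isomorphic to $L$. Such a sheaf is reflexive. Write $p(G)$ for the Hilbert polynomial with respect to a fixed polarization, and order polynomials by their values at large arguments.

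**Lemma 3.2.** *Let $G,G'$ be $L$-filtered.*

(a) *Every subsheaf $S\subset G$ has $p(S)\le\operatorname{rk}(S)\,p(L)$. If equality holds, then $S$ and $G/S$ are $L$-filtered.*

(b) *There is no nonzero map $G\to G'\otimes\omega_X$ over $X^\circ$.*

(c) *$\dim\operatorname{Hom}(\bar F,G)=\operatorname{rk}G$, and $\operatorname{Ext}^q(\bar F,G)=0$ for $q>0$.*

*Proof.* (a) The induced filtration of $S$ has quotients contained in $L$, and exactly $\operatorname{rk}S$ of them are nonzero. This gives the inequality. Equality forces each quotient to be $0$ or $L$.

(b) It suffices to take $G=G'=L$. The space of maps is then $H^0(X^\circ,\omega_X)=H^0(X,\omega_X)=H^2(\mathcal O_X)^\vee=0$.

(c) It suffices to take $G=L$. At each step of (F1) the connecting map from $\operatorname{Hom}(L,L)=\mathbb C$ is injective, so $\operatorname{Hom}(-,L)$ does not change. Thus $\operatorname{Hom}(\bar F,L)=\mathbb C$. The group $\operatorname{Ext}^1$ vanishes by (F1). Finally, $\operatorname{Ext}^2(\bar F,L)^\vee=\operatorname{Hom}(L,\bar F\otimes\omega_X)=0$ by (b). ∎

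Fix any smoothing $\mathcal X$ of $X$, with general fibre $Y$. By (c), $\bar F$ has no higher self-extensions. So it extends uniquely to a bundle $\mathcal F$ on $\mathcal X$, and $\operatorname{End}\mathcal F$ is a flat deformation of $\operatorname{End}\bar F$. Put $F=\mathcal F|_Y$.

Let $\mathcal A\subset\operatorname{Coh}Y$ be the full subcategory of sheaves having a model with $L$-filtered special fibre. Its objects are vector bundles by Lemma 3.1.

**Proposition 3.3.** *The category $\mathcal A$ is closed under kernels, cokernels and extensions. For $M,N\in\mathcal A$,*
$$\operatorname{Ext}^2(M,N)=0,\qquad\operatorname{Ext}^1(F,M)=0,\qquad\dim\operatorname{Hom}(F,M)=\operatorname{rk}M.$$
*The functor $\operatorname{Hom}(F,-)$ is an equivalence $\mathcal A\simeq\operatorname{mod}\operatorname{End}F$, and $\operatorname{End}F$ is hereditary.*

*Proof.* Choose models $\mathcal M,\mathcal N$ with $L$-filtered special fibres, and let $f:M\to N$. We argue as for semistable sheaves. Extend $\ker f$ and $\operatorname{im}f$ to subsheaves $\mathcal K\subset\mathcal M$ and $\mathcal I\subset\mathcal N$ with flat quotients. Then $\mathcal K_0\subset\mathcal M_0$ and $\mathcal I_0\subset\mathcal N_0$. By flatness,
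$$p(\mathcal K_0)+p(\mathcal I_0)=p(M)=(\operatorname{rk}\mathcal K_0+\operatorname{rk}\mathcal I_0)\,p(L).$$
So equality holds in Lemma 3.2(a) for both subsheaves. The models $\mathcal K$ and $\mathcal N/\mathcal I$ then show that $\ker f$ and $\operatorname{coker}f$ lie in $\mathcal A$.

A class in $\operatorname{Ext}^1(M,N)$ extends to $\operatorname{Ext}^1(\mathcal M,\mathcal N)$ after multiplication by a power of $t$. This does not change the middle term on $Y$, so $\mathcal A$ is closed under extensions.

By Serre duality, Lemma 3.1 and Lemma 3.2(b),
$$\operatorname{Ext}^2(M,N)^\vee=\operatorname{Hom}(N,M\otimes\omega_Y)=0.$$
The two formulas involving $F$ follow from Lemma 3.2(c) by cohomology and base change.

Nonzero objects of $\mathcal A$ have positive rank, so all objects have finite length. The object $F$ is projective and maps nontrivially to every simple object. It is therefore a projective generator, which gives the equivalence. Since $\operatorname{Ext}^2$ vanishes, $\operatorname{Ext}^1(M,-)$ is right exact on $\mathcal A$. Hence $\operatorname{End}F$ is hereditary. ∎

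Write $[M]$ for the numerical class of a sheaf. It is determined by the rank, by $c_1$ up to numerical equivalence, and by $\chi(M)$.

**Lemma 3.4.** (a) *Let $E,E'\in\mathcal A$ be exceptional with $\operatorname{Ext}^1(E',E)=0$. Then $\operatorname{Hom}(E,E')=0$ or $\operatorname{Ext}^1(E,E')=0$.*

(b) *If $G\in\mathcal A$ satisfies $\operatorname{Ext}^1(G,G)=0$ and $[G]=[F]$, then $G\cong F$.*

*Proof.* (a) This is the argument of Happel and Ringel [HR, Lemma 4.1]. Let $f:E\to E'$ be nonzero, with image $I$ and cokernel $C$. Since $\operatorname{Ext}^2(C,\ker f)=0$, the extension $0\to I\to E'\to C\to0$ is the pushout of some $0\to E\to G\to C\to0$. This gives an exact sequence
$$0\to E\to I\oplus G\to E'\to0,$$
which splits by hypothesis. By Krull–Schmidt, $I$ has $E$ or $E'$ as a summand. So $\ker f$ or $C$ has rank zero, and therefore vanishes. Accordingly, $\operatorname{Ext}^1(E,E')$ is a quotient of $\operatorname{Ext}^1(E',E')=0$ or of $\operatorname{Ext}^1(E,E)=0$.

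(b) By Proposition 3.3, $\mathcal A$ is the category of representations of a quiver. The dimension vector of $G$ consists of the numbers $\chi(Q,G)$ for $Q$ indecomposable projective, so it depends only on $[G]$. Thus $F$ and $G$ have the same dimension vector, and neither has self-extensions. ∎

## 4. Wahl chains in the lattice

Write $\wedge$ for the determinant on $\mathbb Z^2$. The germ $P\in X$ is given by a cone with primitive generators $v_0,v_\infty$, where $v_0$ corresponds to $A$ and $v_0\wedge v_\infty=\Delta$.

A cone is a Wahl cone of index $n$ exactly when the segment joining its primitive generators has lattice length $n$ and lattice height $n$. So a Wahl chain is a subdivision by primitive vectors $v_0,v_1,\dots,v_{r+1}=v_\infty$ such that
$$v_{i+1}=v_i+n_iw_i,\qquad w_i\text{ primitive},\qquad n_i=v_i\wedge w_i>0.\tag{4.1}$$

For $1\le i\le r$, toric intersection theory gives
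$$\Gamma_{i-1}\cdot\Gamma_i=n_{i-1}^{-2},\quad\Gamma_{i+1}\cdot\Gamma_i=n_i^{-2},\quad K\cdot\Gamma_i=-\sum_j\Gamma_j\cdot\Gamma_i,\quad\sum_j(\Gamma_j\cdot\Gamma_i)v_j=0.$$
Hence $\sum_j(\Gamma_j\cdot\Gamma_i)(v_j-v_i)=(K\cdot\Gamma_i)v_i$, that is,
$$\frac{w_i}{n_i}-\frac{w_{i-1}}{n_{i-1}}=(K\cdot\Gamma_i)\,v_i.\tag{4.2}$$
Wedging with $w_{i-1}$ gives
$$n_{i-1}n_i\,K\cdot\Gamma_i=w_i\wedge w_{i-1}.\tag{4.3}$$
For $j<i$ and $Z=D_i-D_j$, the same intersection numbers give
$$(K+Z)\cdot Z=-n_i^{-2}-n_j^{-2}.\tag{4.4}$$

Put $h_i=v_i\wedge v_\infty$ and $m_i=v_\infty\wedge w_i$, so that $h_i-h_{i+1}=m_in_i$. Near $P$, the monomial given by the linear form $(-)\wedge v_\infty$ has divisor $\Delta A$. Its divisor on $W$ is $\sum h_i\Gamma_i$. Therefore
$$\sum_i m_in_i=\Delta,\qquad\sum_i m_in_iD_i=\Delta\,\pi^*A.\tag{4.5}$$

**Lemma 4.1.** *A Wahl chain over $X$ is determined by the numbers $n_i$ and $K\cdot\Gamma_i$. If $K\cdot\Gamma_i=0$, then $w_{i-1}=w_i$ and $n_{i-1}=n_i$.*

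*Proof.* Equations (4.1) and (4.2) express every $v_i$ in the basis $v_0,w_0$, with coefficients depending only on these numbers. Since $v_{r+1}=v_\infty$ is not proportional to $v_0$, its expression determines $w_0$. The second claim follows from (4.2), because the $w_i$ are primitive. ∎

The next construction is the half twist on a product of transvections. It is the lattice version of the braid used in [TU]; compare the almost toric description of antiflips in [EU].

**Lemma 4.2.** *For an M-resolution $W^+$, there is a unique Wahl chain $W^-$ satisfying (N1) and (N2). It has $\bar m_{r-i}=n_i$ for all $i$.*

*Proof.* Define $\tau_i\in SL_2(\mathbb Z)$ by $\tau_i(v)=v+(v\wedge w_i)w_i$. Then $\tau_iv_i=v_{i+1}$ and $\tau_iw_i=w_i$. For $-1\le i\le r$ put $g_i=\tau_r\cdots\tau_{i+1}$, with $g_r=1$. Then $g_iv_{i+1}=v_\infty$. Define
$$\bar v_{r-i}=g_iv_0\quad(-1\le i\le r),\qquad\bar w_{r-i}=g_iw_i=g_{i-1}w_i\quad(0\le i\le r).$$
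These vectors are primitive, $\bar v_0=v_0$, and $\bar v_{r+1}=v_\infty$. Moreover,
$$\bar v_{r-i+1}=g_i\tau_iv_0=\bar v_{r-i}+\bar n_{r-i}\bar w_{r-i},\qquad\text{where }\ \bar n_{r-i}:=v_0\wedge w_i=\bar v_{r-i}\wedge\bar w_{r-i}.$$
By (4.2),
$$\bar n_{r-i}/n_i=1+\sum_{j=1}^i(K\cdot\Gamma_j)\,v_0\wedge v_j>0.$$
Also $\bar v_{r-i}\wedge v_\infty=v_0\wedge v_{i+1}>0$ for $i\ge0$. So the $\bar v_j$ turn counterclockwise from $v_0$ to $v_\infty$ within a half-plane. By (4.1) they define a Wahl chain.

Condition (N2) holds because $g_i$ maps the cone $\langle v_0,v_{i+1}\rangle$ onto $\langle\bar v_{r-i},v_\infty\rangle$. Condition (N1) follows from (4.3), since
$$\bar w_{r-i+1}\wedge\bar w_{r-i}=g_{i-1}w_{i-1}\wedge g_{i-1}w_i=-\delta_i.$$
Finally, $\bar m_{r-i}=g_iv_{i+1}\wedge g_iw_i=n_i$.

For uniqueness, take any chain satisfying (N1) and (N2). Condition (N2) fixes $\bar n_r$ and all $\bar h_j$, since $\bar h_j$ is the order of the group of the cone $\langle\bar v_j,v_\infty\rangle$. The differences $\bar h_j-\bar h_{j+1}$ are positive, as they are for the chain just constructed. Wedging (4.2) with $v_\infty$ shows that $x=\bar n_{j-1}/\bar n_j$ satisfies
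$$x(\bar h_j-\bar h_{j+1})-x^{-1}(\bar h_{j-1}-\bar h_j)=\delta_{r+1-j}\,\bar h_j.$$
The left side is strictly increasing for $x>0$, so all $\bar n_j$ are determined. Now apply (N1) and Lemma 4.1. ∎

From now on $W^-$ denotes this chain. We prove (N3) in §6.

## 5. Hacking bundles as simples and projectives

**Lemma 5.1.** *Let $\pi:\mathcal W\to\mathcal X$ be the blow-down of any $\mathbb Q$-Gorenstein smoothing of a Wahl chain. Then $\pi_*\mathcal E_i$ is flat with special fibre $L^{\oplus n_i}$.*

*Proof.* A function on $D_i$ is constant on the exceptional curves, so $\pi_*\mathcal O_{D_i}=\mathcal O_A$. Since $R\pi_*\mathcal O_W=\mathcal O_X$, we get $R\pi_*\mathcal O_W(-D_i)=L$, as observed in [TU, §6]. Now push forward
$$0\to\mathcal E_i\xrightarrow{\,t\,}\mathcal E_i\to\mathcal O_W(-D_i)^{\oplus n_i}\to0.$$
Multiplication by $t$ is surjective on $R^1\pi_*\mathcal E_i$, so this sheaf vanishes by Nakayama's lemma. The claim follows. ∎

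Let $M,N$ be bundles of ranks $m,n$ on a smooth projective surface, and put $\xi=c_1(N)/n-c_1(M)/m$. Riemann–Roch reads
$$\frac{2\chi(M,N)}{mn}=\xi\cdot(\xi-K)+\frac{\chi(M,M)}{m^2}+\frac{\chi(N,N)}{n^2}.\tag{5.1}$$

**Proposition 5.2.** *Consider a small smoothing of any Wahl chain $W$. Then $E_r,\dots,E_0$ is an exceptional collection in $\mathcal A$, and*
$$[F]=\sum_i m_i[E_i].$$
*For $i>j$, put $d=n_in_j\,K_W\cdot(D_i-D_j)$. Then*
$$\dim\operatorname{Hom}(E_i,E_j)=\max(-d,0),\qquad\dim\operatorname{Ext}^1(E_i,E_j)=\max(d,0),\qquad\operatorname{Ext}^2(E_i,E_j)=0.$$

*Proof.* By Lemma 5.1 the $E_i$ lie in $\mathcal A$, so all groups $\operatorname{Ext}^2$ between them vanish. Let $i>j$ and $Z=D_i-D_j$. Formulas (5.1) and (4.4) give
$$\chi(E_j,E_i)=0,\qquad\chi(E_i,E_j)=-d.$$
By Lemma 3.1, a nonzero map $E_j\to E_i$ would give a nonzero section of $\mathcal O_W(-Z)$, which is impossible. Hence $\operatorname{Hom}(E_j,E_i)=0$, and then $\operatorname{Ext}^1(E_j,E_i)=0$ because $\chi=0$. So the collection is exceptional. Lemma 3.4(a) now gives the dimensions.

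The class $c_1(F)$ specializes to $c_1(\pi^*\bar F)=-\Delta\,\pi^*A$. So by (4.5), $[F]$ and $\sum m_i[E_i]$ have the same rank and the same $c_1$. They also have the same $\chi$, since $\chi(M)=\operatorname{rk}(M)\chi(L)$ for every $M\in\mathcal A$. ∎

**Corollary 5.3.** *For a small smoothing of $W^-$, the collection $\bar E_r,\dots,\bar E_0$ is strong, $\dim\operatorname{Hom}(\bar E_{r+1-i},\bar E_{r-i})=\delta_i$, and $F\cong\bigoplus_i\bar E_i^{\oplus n_{r-i}}$.*

*Proof.* The first two claims follow from Proposition 5.2 and (N1). Thus the direct sum has no self-extensions. Its class is $[F]$ because $\bar m_i=n_{r-i}$. Apply Lemma 3.4(b). ∎

**Corollary 5.4.** *For a small smoothing of an M-resolution, $\operatorname{Ext}^q(E_i,E_j)=0$ for $i>j$ and $q\ne1$, and $\dim\operatorname{Ext}^1(E_i,E_{i-1})=\delta_i$. The $E_i$ are exactly the simple objects of $\mathcal A$.*

*Proof.* The first sentence is Proposition 5.2 with $d\ge0$.

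Fix $i$ and put $G_i=E_i$. For $j=i-1,\dots,0$, form the universal extension
$$0\to E_j\otimes\operatorname{Ext}^1(G_{j+1},E_j)^\vee\to G_j\to G_{j+1}\to0.$$
The bundle $G_{j+1}$ is filtered by the $E_l$ with $l>j$, so $\operatorname{Hom}(G_{j+1},E_j)=0$. Hence $\operatorname{RHom}(G_j,E_j)=0$. This step does not change $\operatorname{RHom}(-,E_l)$ for $l>j$. So $Q_i:=G_0$ satisfies
$$\operatorname{RHom}(Q_i,E_i)=k,\qquad\operatorname{RHom}(Q_i,E_l)=0\quad(l\ne i).$$

The $Q_i$ are filtered by the $E_l$, and $E_i$ occurs once in $Q_i$. Therefore $\operatorname{End}Q_i=k$, and $G=\bigoplus Q_i^{\oplus n_i}$ has no self-extensions. Both $[G]$ and $[F]$ lie in the span of the $[E_l]$, whose Euler matrix is unitriangular. Also $\chi(G,E_l)=n_l=\chi(F,E_l)$ for all $l$. Hence $[G]=[F]$, and $G\cong F$ by Lemma 3.4(b).

So the $Q_i$ are all the indecomposable projectives, and the dimension vectors of the $E_l$ are the unit vectors. ∎

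Proposition 3.3, Corollary 5.4 and (F3) prove Theorem 2.

## 6. Smoothings of the N-resolution

**Proposition 6.1.** *$W^-$ has a small smoothing.*

*Proof.* Let $W^-\to Z$ contract the curves $\bar\Gamma_j$ with $K\cdot\bar\Gamma_j=0$. By Lemma 4.1, the cones of $Z$ have the form $\langle v,v+dnw\rangle$ with $w$ primitive and $v\wedge w=n$. So $Z$ has T-singularities, and $W^-$ is their crepant partial resolution. By (N1), $K_Z$ is negative on every exceptional curve of $Z\to X$.

By Serre duality and restriction to $X^\circ$,
$$H^2(T_Z)^\vee=\operatorname{Hom}(T_Z,\omega_Z)\subset\operatorname{Hom}(T_{X^\circ},\omega_{X^\circ})=H^2(T_X)^\vee=0.$$
By (F2) and (F3), $Z$ has a $\mathbb Q$-Gorenstein smoothing, and this lifts to $W^-$ with the same general fibre $Y$. Blow it down to a deformation of $X$, with normal general fibre $Y'$. We must show that $\pi:Y\to Y'$ contracts no curve.

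Suppose that $C$ is a contracted irreducible curve. It specializes to a nonzero effective sum of exceptional curves of $Z$, so $K_Y\cdot C<0$. Since $C^2<0$, it is a $(-1)$-curve. The contracted curves have negative definite intersection matrix, so they are disjoint. Thus $Y'$ is smooth.

By Lemmas 5.1 and 3.1, $\pi_*\bar E_j$ is a vector bundle on $Y'$. The determinant of $\pi^*\pi_*\bar E_j\to\bar E_j$ vanishes only on contracted curves. So $c_1(\bar E_j)$ is a pullback plus an effective sum of disjoint contracted $(-1)$-curves, and $c_1(\bar E_j)\cdot C\le0$.

Let $C_0$ be the specialization of $C$ to $W^-$. We have just shown that $\bar D_j\cdot C_0\ge0$ for all $j$. By (4.5) and Lemma 4.2,
$$\sum_j n_{r-j}\,\bar n_j\,(\bar D_j\cdot C_0)=\Delta\,\pi^*A\cdot C_0=0.$$
Hence $\bar D_j\cdot C_0=0$ for all $j$. But $C_0$ is a combination of the curves $\bar\Gamma_j=\bar D_j-\bar D_{j-1}$. So $C^2=C_0^2=0$, a contradiction. ∎

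**Proposition 6.2.** *Every small smoothing of $W^-$ blows down to a smoothing in the component of $W^+$.*

*Proof.* By (F3), the blow-down also comes from a small smoothing of some M-resolution $W'$, whose data we mark with primes. We show that $W'=W^+$ by describing the simple objects of $\mathcal A$ in two ways.

Put $\kappa(M)=-K_Y\cdot c_1(M)/\operatorname{rk}M$. By (5.1),
$$\chi(M,N)-\chi(N,M)=\operatorname{rk}M\,\operatorname{rk}N\,\bigl(\kappa(N)-\kappa(M)\bigr).\tag{6.1}$$

By Corollary 5.3, the indecomposable projectives are $Q_i=\bar E_{r-i}$, and $F=\bigoplus Q_i^{\oplus n_i}$. Let $S_i$ be the simple quotient of $Q_i$. Then
$$\operatorname{rk}S_i=\dim\operatorname{Hom}(F,S_i)=n_i.$$
We have $[Q_i]=\sum_jc_{ij}[S_j]$ with $c_{ij}=\dim\operatorname{Hom}(Q_j,Q_i)$. The matrix $(c_{ij})$ is lower unitriangular with $c_{i,i-1}=\delta_i$. Its inverse is $(\chi(S_i,S_j))$, because $(\chi(Q_i,S_j))$ is the identity matrix. Thus $\chi(S_i,S_{i-1})=-\delta_i$ and $\chi(S_{i-1},S_i)=0$. By (6.1),
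$$\kappa(S_i)-\kappa(S_{i-1})=\frac{\delta_i}{n_{i-1}n_i}=K_{W^+}\cdot\Gamma_i\ge0.$$

By Corollary 5.4, the simple objects are also the Hacking bundles $E'_i$ of $W'$. So $r'=r$. These bundles satisfy
$$\operatorname{rk}E_i'=n_i',\qquad\kappa(E'_i)-\kappa(E'_{i-1})=K_{W'}\cdot\Gamma'_i\ge0.$$

Both lists arrange the same objects in nondecreasing order of $\kappa$. Hence $\kappa(S_i)=\kappa(E_i')$, and so $K_{W'}\cdot\Gamma'_i=K_{W^+}\cdot\Gamma_i$ for all $i$. By the second claim of Lemma 4.1, applied to $W'$, simple objects with equal $\kappa$ have equal rank. Hence $n_i'=n_i$. The first claim of Lemma 4.1 now gives $W'=W^+$. ∎

## 7. Proof of Theorem 1

Lemma 4.2 and Proposition 6.1 show that the N-resolution exists and is unique. Proposition 6.2 places its small smoothings in $\mathcal C$. It remains to pass from such a smoothing to a general surface of $\mathcal C$.

Represent the versal deformation of $X$ by a projective family over a scheme of finite type. After passing to an étale neighbourhood, $\mathcal C$ is an irreducible component of this scheme, and $\bar F$ extends to the family.

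Take a small smoothing of $W^-$, and let $b\in\mathcal C$ correspond to one of its nearby smooth fibres. The bundles $\bar E_i$ on that fibre are exceptional, so they extend uniquely over an étale neighbourhood $V$ of $b$ in $\mathcal C$. These extensions are the Hacking bundles of $W^-$ on the other fibres.

Shrink $V$ so that all fibres are smooth and the conclusions of Corollary 5.3 hold on each of them. This is possible for the following reasons:

- The vanishing statements, including semiorthogonality, are open conditions.
- The remaining dimensions are then Euler characteristics, hence constant.
- The isomorphism $F\cong\bigoplus\bar E_i^{\oplus n_{r-i}}$ extends, because the higher Ext groups between its two sides vanish.

The image $\mathcal C^\circ$ of $V$ is Zariski open and dense in $\mathcal C$. A sufficiently general $\mathbb Q$-Gorenstein smoothing of $W^+$ maps the punctured disc into $\mathcal C^\circ$. Its blow-down is then a smoothing of $X$, so it is small, as noted after (F3).

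On a nearby fibre $Y$, statements (1) and (4) hold by the choice of $V$. So does the equality $\dim\operatorname{Hom}(\bar E_{r+1-i},\bar E_{r-i})=\delta_i$. Proposition 5.2 and Corollary 5.4 show that $E_r,\dots,E_0$ is an exceptional collection, and give (2) and the rest of (3).

By §3, $\operatorname{End}F$ is a flat deformation of $\operatorname{End}\bar F$ and is hereditary. By (4), its basic algebra is $\operatorname{End}(\bigoplus\bar E_i)$, which is therefore the path algebra of an acyclic quiver. This proves (5). ∎
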